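\documentclass[prl,preprint,amsmath,amssymb]{revtex4-1}

\usepackage{bm}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{Quantum Sticking Survives the Orthogonality Catastrophe}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The capture of very slow particles by a cold surface sets the losses in traps and mirrors for matter waves. When the coupling to phonons is ohmic, a captured particle drives the surface into a state orthogonal to its original ground state. Variational calculations predict that this orthogonality catastrophe raises the exponent of the sticking law and makes the surface a perfect mirror for slow charges. We determine the zero-temperature threshold law exactly, for a particle--phonon interaction of finite range and arbitrary strength, with no infrared cutoff and with all multiphonon processes included. Whenever the surface binds, the sticking probability of a neutral particle of energy $E$ is asymptotic to a strictly positive multiple of $\sqrt E$, and that of a charged particle tends to a strictly positive constant. The same laws hold for subohmic and superohmic baths. The orthogonality catastrophe therefore does not change the threshold exponents.
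\end{abstract}

\maketitle

Atoms can now be sent toward a surface so slowly that their wavelength far exceeds the range of the surface forces. The probability $s(E)$ that they remain there is then governed by a threshold law \cite{lj,wigner}, which has been observed for hydrogen on liquid helium \cite{yu}. A solid, however, has excitations of arbitrarily low frequency. Since such excitations can produce nonuniversal exponents in other quantum systems \cite{leggett}, it is natural to ask whether they do so in sticking.

Clougherty and Zhang argued that they do \cite{cz,zc}. Here we solve the threshold problem for their Hamiltonian at zero temperature, without perturbation theory, a variational ansatz, or a truncation of the particle's states. We find that the exponents are independent of the coupling and that the coefficients never vanish. We first reduce the problem to an inequality, proved in the Appendix, which says that a particle above the ground state energy cannot stay near the surface without radiating. We then obtain the laws for neutral and for charged particles.

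We set $\hbar=2m=1$ and consider normal incidence on the half-line $z>0$, with a hard wall at $z=0$. The Hamiltonian is
\begin{equation}
H=H_p+H_b+H_c,
\label{ham}
\end{equation}
where
\begin{eqnarray}
H_p&=&-\frac{d^2}{dz^2}+V_0(z),\\
H_b&=&\int_0^\infty \omega\, a^\dagger(\omega)a(\omega)\,d\omega,\\
H_c&=&V(z)\,\varphi[g].
\end{eqnarray}
We write $a[f]=\int f a\,d\omega$, $a^\dagger[f]=\int f a^\dagger d\omega$ and $\varphi[f]=a[f]+a^\dagger[f]$, all linear in $f$, and $\Omega$ is the phonon vacuum. In the notation of Ref.~\cite{cz}, $V=-V_1$ and the spectral density is $J=g^2={\cal D}\sigma^2$. Our assumptions are the following.

(a) $V_0$ is real and bounded. Either $\int z|V_0|\,dz<\infty$ (a neutral particle), or $V_0=-\kappa/z$ with $\kappa>0$ for all large $z$ (a charged particle).

(b) $V$ is real, twice continuously differentiable, of bounded support, and not identically zero. Its size is unrestricted.

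(c) $g$ is positive on $(0,\infty)$ and analytic in a sector around this axis, where $|g(\omega)|\le C|\omega|^{\gamma/2}e^{-c|\omega|}$ for some $\gamma>0$. The standard example is $J\propto\omega^\gamma e^{-\omega/\omega_c}$, which is ohmic for $\gamma=1$.

(d) The surface binds: $E_g\equiv\inf\mathrm{spec}\,H<0$. This holds whenever $H_p$ has a bound state, and hence always for a charged particle.

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

The golden rule gives $s\propto\sqrt E$ for neutral particles and a constant for charged ones. Clougherty and Kohn obtained the same laws in a solvable model with a low-frequency cutoff \cite{ck}. Mody \emph{et al.} gave a general nonperturbative argument that $s\to0$ for neutral atoms \cite{mody}, which leaves open whether an infrared divergence destroys the coefficient of $\sqrt E$.

Such a divergence is present. A particle in a bound state $|b\rangle$ displaces the oscillators, and the overlap of the old and new vacua, $\exp(-\frac12V_{bb}^2\int J\omega^{-2}d\omega)$, is zero for an ohmic or subohmic bath. Reference~\cite{cz} keeps two particle states, cuts this integral off variationally, and inserts the overlap into the one-phonon rate. With $\alpha=V_{bb}^2\lim_{\omega\to0}J/\omega$, it predicts $s\propto E^{1/2+\alpha}$ for neutral and $s\propto E^{\alpha/2}$ for charged particles at small $\alpha$. The companion paper \cite{zc} gives exponents that diverge as $\alpha\to1$. Later work on membranes sums multiphonon processes in the manner of Bloch and Nordsieck \cite{bn}, within the same truncation and to leading order in the transition matrix element \cite{cs,sc,sengupta}. Different resummations disagree there as the infrared cutoff is removed \cite{sc}. We know of no published exact threshold law for ohmic coupling.

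To define $s$ without any assumption about the final state of the surface, we count everything that comes back. Choose $L$ so that the support of $V$ lies in $[0,L)$ and so that $\int_L^\infty z|V_0|\,dz<1$ in the neutral case, or $V_0=-\kappa/z$ for $z\ge L$ in the charged case. Let $P$ project on $z\le L$, and write
\begin{equation}
H=h_0+H_b+I,\qquad h_0=-\frac{d^2}{dz^2}+(1-P)V_0,\qquad I=PV_0+V\varphi[g].
\end{equation}
Let $u_E$ solve $h_0u=Eu$ with $u(0)=0$ and $u'(0)=1$, and let $\sqrt{\rho(E)}\,u_E$ be normalized in energy. The M{\o}ller operators for $H$ and $h_0+H_b$ exist on the continuum states by Cook's criterion, because a dense set of wave packets of $h_0$ leaves $z\le L$ faster than any power of time. Put $G(\zeta)=(H-\zeta)^{-1}$. The standard stationary formula \cite{rs} gives the amplitude for reflection with emission of $n$ phonons as $S_n=\delta_{n0}-2\pi i\sqrt{\rho(E)\rho(E')}\,t_n$, where $E'=E-\sum_j\omega_j>0$ and
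\begin{equation}
t_n=\langle u_{E'}\Omega|\,a(\omega_1)\cdots a(\omega_n)\,[I-IG(E+i0)I]\,|u_E\Omega\rangle .
\label{tn}
\end{equation}
We show below that this boundary value exists. The sticking probability is
\begin{equation}
s(E)=1-|S_0|^2-p_{\rm in}(E),\qquad
p_{\rm in}=\sum_{n\ge1}\frac1{n!}\int_{\sum\omega_j<E}|S_n|^2\,d^n\omega .
\label{sdef}
\end{equation}

Our result is that \emph{under assumptions} (a)--(d), \emph{as} $E\to0$,
\begin{eqnarray}
s(E)&=&4b\sqrt E\,[1+o(1)],\quad 0<b<\infty\qquad\mbox{(neutral)},\label{neutral}\\
s(E)&=&s_0+o(1),\quad 0<s_0\le1\qquad\qquad\ \ \mbox{(charged)}.\label{charged}
\end{eqnarray}
\emph{The inelastic reflection probability $p_{\rm in}$ is $O(E^{2+\gamma})$ in the first case and $O(E^{1+\gamma})$ in the second.} No coupling strength or well depth is exceptional. In particular, $V_0$ may have a zero-energy resonance.

The derivation uses the norms and the operator
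\begin{equation}
\tn{\psi}^2=\|P\psi\|^2+\|H_b^{1/2}\psi\|^2,\quad
\|F\|_-=\|(H_b+1)^{-1/2}F\|,\quad
M=H_b+V\varphi[\tfrac12g+\omega g'],
\end{equation}
together with the elementary relations
\begin{equation}
\|a[f]\psi\|\le\|f/\sqrt\omega\|\,\|H_b^{1/2}\psi\|,\qquad
\|a^\dagger[f]\psi\|^2=\|a[\bar f]\psi\|^2+\|f\|^2\|\psi\|^2 .
\label{basic}
\end{equation}
These require only $\int J\,d\omega/\omega<\infty$ when $f=g$, and never the divergent integral $\int J\,d\omega/\omega^2$. In the Appendix we prove that for all $E\in[E_g/2,1]$ and all $\psi\in\dom(H)$,
\begin{equation}
\langle\psi,M\psi\rangle+C\|(H-E)\psi\|_-^2\ \ge\ c\,\tn{\psi}^2 .
\label{key}
\end{equation}
The operator $M$ is the commutator of $H$ with the generator of dilations of the phonon frequency, so Eq.~\ref{key} is a positive commutator estimate in the sense of Mourre \cite{mourre}. Such estimates are known for massless fields at weak coupling \cite{bfss}, and for confined particles at any coupling up to a compact error \cite{ggm}. What we need is an estimate with no such error that holds across the desorption threshold $E=0$. For this reason the particle is weighted only near the surface.

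We now rotate the phonon frequencies into the complex plane \cite{ac,bfs}. With $g_\theta(\omega)=e^{-i\theta/2}g(e^{-i\theta}\omega)$, define on $\dom(H)$
\begin{equation}
H_\theta=h_0+e^{-i\theta}H_b+I_\theta,\qquad I_\theta=PV_0+V\varphi[g_\theta],
\end{equation}
and let $\Delta(\Psi)=-\im\langle\Psi,H_\theta\Psi\rangle$. Expanding $g_\theta$ for small $\theta>0$ and using Eq.~\ref{basic} gives
\begin{equation}
\Delta(\Psi)=\theta\langle\Psi,M\Psi\rangle+O(\theta^2)\tn{\Psi}^2,\qquad
\|(H_\theta-H)\Psi\|_-\le C\theta\tn{\Psi},
\end{equation}
and also $\Delta(\Psi)\ge-C\theta\|\Psi\|^2$. Let $\zeta=E+i\eta$ with $E\in[E_g/2,1]$ and $0<\eta\le1$, and put $F=(H_\theta-\zeta)\Psi$. We insert $(H-E)\Psi=F+i\eta\Psi-(H_\theta-H)\Psi$ into Eq.~\ref{key} and multiply by $\theta$. For a sufficiently small $\theta$, which stays fixed from now on, this yields
\begin{equation}
c\,\tn{\Psi}^2\le\Delta(\Psi)+\|F\|_-^2+\tfrac12\eta^2\|\Psi\|^2 .
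\label{diss}
\end{equation}
Since $\Delta(\Psi)=-\im\langle\Psi,F\rangle-\eta\|\Psi\|^2$, it follows that
\begin{equation}
c\,\tn{\Psi}^2+\tfrac12\eta\|\Psi\|^2\le|\langle\Psi,F\rangle|+\|F\|_-^2 .
\label{apriori}
\end{equation}

The resolvent $G_\theta(\zeta)=(H_\theta-\zeta)^{-1}$ exists for $\im\zeta>1/2$, because $\Delta\ge-C\theta\|\Psi\|^2$. Equation~\ref{apriori} gives $\|\Psi\|\le C\|F\|/\eta$, so by continuity the resolvent exists for all the $\zeta$ above. Vacuum expectation values of products of resolvents, factors $I$ and particle operators are unchanged by the rotation. Indeed, when the arguments of the resolvents lie far to the left, these expectation values are analytic in $\theta$, and they are constant for imaginary $\theta$, where the rotation is unitary. The equality then extends analytically in each argument.

Let $Y=P(H_b+1)^{1/2}$. Then $I_\theta=YUY$ with $U=(H_b+1)^{-1/2}I_\theta(H_b+1)^{-1/2}$ bounded. Define
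\begin{equation}
B(\zeta)=YG_\theta(\zeta)Y,\qquad A(\zeta)=Y(h_0+e^{-i\theta}H_b-\zeta)^{-1}Y .
\end{equation}
Taking $F=YF'$ in Eq.~\ref{apriori} and using $\|Y\Psi\|\le\tn{\Psi}$, we obtain, uniformly in $\zeta$,
\begin{equation}
\|B(\zeta)\|\le C,\qquad \eta\,\|G_\theta(\zeta)Y\|^2\le C .
\label{lap}
\end{equation}

To reach the threshold we need one property of the static tail. On $[0,L]^2$ the kernel of $r(\zeta)=(h_0-\zeta)^{-1}$ is $u_\zeta(z_<)[\cos(\sqrt\zeta z_>)+m(\zeta)u_\zeta(z_>)]$. Here $m$ is the logarithmic derivative at the wall of the decaying solution, and $\im m(E+i0)=\pi\rho(E)$. We verify below, for each kind of particle, that $m$ is continuous on the closed sector $0\le\arg\zeta\le\pi-\theta$, including $\zeta=0$.

At phonon energy $H_b=\epsilon$, the operator $A(\zeta)$ equals $(1+\epsilon)Pr(\zeta-e^{-i\theta}\epsilon)P$. If $\zeta$ lies in the square $0\le E,\eta\le1$, the argument of $r$ lies in the sector. For bounded $\epsilon$ we use uniform continuity of $PrP$, and for large $\epsilon$ we use the resolvent identity and $\|r\|\le1/(\epsilon\sin\theta)$. Thus $A$ is norm continuous on the closed square. From $B=A-AUB=A-BUA$ we find
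\begin{equation}
B(\zeta)-B(\zeta')=[1-B(\zeta)U]\,[A(\zeta)-A(\zeta')]\,[1-UB(\zeta')] .
\end{equation}
By Eq.~\ref{lap}, $B$ is norm continuous on the closed square as well. The elastic amplitude
\begin{equation}
t_0(E)=\langle Pu_E\Omega|\,U-UB(E)U\,|Pu_E\Omega\rangle
\end{equation}
is therefore continuous down to $E=0$, and
\begin{equation}
1-|S_0|^2=4\pi\rho(E)\,\ell(E),\qquad \ell=-\im t_0-\pi\rho\,|t_0|^2 .
\label{loss}
\end{equation}

An orthogonality catastrophe could still make $\ell(0)$ vanish, and this is what the laws of Ref.~\cite{cz} would require. To exclude it, we apply Eq.~\ref{diss} to the scattering state. Fix $E\in(0,1]$, choose $\chi=P\chi$ with $\rho(E)\langle u_E,\chi\rangle=1$, and set
\begin{equation}
f=\frac{r(\zeta)-r(\bar\zeta)}{2\pi i}\,\chi,\qquad \Psi=f\Omega-G_\theta(\zeta)I_\theta f\Omega .
\end{equation}
As $\eta\to0$ we have $Pf\to Pu_E$ and $\|r(\zeta)\chi\|=\|r(\bar\zeta)\chi\|=O(\eta^{-1/2})$. Hence $F=(\eta/\pi)r(\bar\zeta)\chi\,\Omega\to0$, and $\eta\|\Psi\|^2$ stays bounded by Eq.~\ref{lap}. The last two terms of Eq.~\ref{diss} thus vanish in the limit.

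Put $\xi=UY\Psi$, so that $\Psi=f\Omega-(h_0+e^{-i\theta}H_b-\zeta)^{-1}Y\xi$. Split $\xi=\xi_0+\xi_\perp$ into its vacuum component and the rest. Then
\begin{eqnarray}
\sin\theta\,\|H_b^{1/2}\Psi\|^2&\le&\im\langle\xi_\perp,A\xi_\perp\rangle,\nonumber\\
\im\langle\Psi,I_\theta\Psi\rangle&=&\im\langle Pf\Omega,\xi\rangle+\im\langle\xi,A\xi\rangle .
\end{eqnarray}
The operator $A$ does not mix the two components, so subtraction gives
\begin{equation}
\Delta(\Psi)\le-\im\langle Pf\Omega,\xi\rangle-\im\langle\xi_0,A\xi_0\rangle\ \longrightarrow\ \ell(E).
\end{equation}
In the limit we used $\langle Pf\Omega,\xi\rangle\to t_0$ and $\im Pr(E+i0)P=\pi\rho|Pu_E\rangle\langle Pu_E|$. On the other side of Eq.~\ref{diss}, $Y\Psi\to(1-BU)Pu_E\Omega$, and $(1+AU)(1-BU)=1$. We conclude that
\begin{equation}
\ell(E)\ \ge\ \frac{c\,\|Pu_E\|^2}{(1+\|A(E)U\|)^2},
\end{equation}
with $c$ independent of $E$. Hence $\ell(0)>0$.

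It remains to show that the flux lost from the elastic channel does not return inelastically. We commute the annihilators in Eq.~\ref{tn} to the right with the pull-through relations \cite{frohlich}
\begin{equation}
a(\omega)G(\zeta)=G(\zeta-\omega)[a(\omega)-g(\omega)VG(\zeta)],\qquad [a(\omega),I]=g(\omega)V .
\end{equation}
For $n\ge1$ this gives
\begin{equation}
t_n=(-1)^{n-1}\prod_jg(\omega_j)\sum_\pi
\langle u_{E'}\Omega|[1-IG(E')]\,VG(E_{n-1})V\cdots G(E_1)V\,[1-G(E)I]|u_E\Omega\rangle,
\end{equation}
where $\pi$ runs over permutations, $E_j=E-\omega_{\pi(1)}-\dots-\omega_{\pi(j)}$, and all energies carry $+i0$. Each term is a vacuum expectation value and may be rotated. Since $V=Y\,V(H_b+1)^{-1}\,Y$, every resolvent then appears as a factor $B$ at an energy in $[0,E]$. Equation~\ref{lap} gives $|t_n|\le n!\,C^n\prod_jg(\omega_j)$. Writing $\bar\rho(E)=\sup_{E'\le E}\rho(E')$ and evaluating the Dirichlet integral over $\sum\omega_j<E$, we find for small $E$
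\begin{equation}
p_{\rm in}\le\bar\rho(E)^2\sum_{n\ge1}\frac{n!\,(CE^{1+\gamma})^n}{\Gamma(n+n\gamma+1)}
=O\big(\bar\rho(E)^2E^{1+\gamma}\big).
\end{equation}
Together with Eqs.~\ref{sdef} and \ref{loss}, this gives
\begin{equation}
s(E)=4\pi\rho(E)\,[\ell(0)+o(1)]+O\big(\bar\rho(E)^2E^{1+\gamma}\big),\qquad 0<\ell(0)<\infty .
\label{master}
\end{equation}
The threshold exponent is fixed by the static tail alone.

For a neutral particle, let $j_k(z)\sim e^{ikz}$ be the Jost solution of $h_0$, with $k=\sqrt\zeta$. It and its $z$ derivative are continuous for $\im k\ge0$ \cite{rs}. Moreover $j_0(0)\ne0$. Otherwise $j_0(z)=-\int_L^\infty\min(z,z')V_0(z')j_0(z')\,dz'$, and the bound $\int_L^\infty z|V_0|\,dz<1$ would force $j_0=0$. Thus $m=j_k'(0)/j_k(0)$ is continuous on the sector, and $\rho=k/(\pi|j_k(0)|^2)$ for $k>0$. Equation~\ref{master} becomes Eq.~\ref{neutral}, with $b=\ell(0)/j_0(0)^2$.

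For a charged particle, put $\beta=\sqrt{-\zeta}$ and $\nu=\kappa/2\beta$. The decaying solution for $z\ge L$ is the Whittaker function $\Gamma(1-\nu)W_{\nu,1/2}(2\beta z)=\chi_1+m_C\chi_2$. Here $\chi_1=1-\kappa z\ln z+o(z)$ and $\chi_2=z+o(z)$ are the Frobenius solutions of the Coulomb equation, which are entire in $\zeta$ and real for real $\zeta$. The small-argument expansion \cite{dlmf} gives
\begin{equation}
m_C=-\beta-\kappa\left[\frac{\Gamma'(1-\nu)}{\Gamma(1-\nu)}+\ln2\beta+2\gamma_E-1\right],
\end{equation}
where $\gamma_E$ is Euler's constant. As $\zeta\to0$ in the sector, $|\nu|\to\infty$ with $\arg(-\nu)\in[-\pi+\theta/2,-\pi/2]$. Stirling's formula then gives $m_C\to-\kappa(\ln\kappa+2\gamma_E-1)+i\pi\kappa$. The limiting solution carries the nonzero current $\pi\kappa$, so its continuation into $z<L$ cannot vanish at the wall. Hence $m$ is continuous at $\zeta=0$ and $\rho(0)>0$. Equation~\ref{master} becomes Eq.~\ref{charged}, with $s_0=4\pi\rho(0)\ell(0)$.

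These results do not contradict the vanishing of the Franck--Condon factor. That factor concerns final states with a fixed number of phonons above the displaced vacuum, whereas $s$ includes all final states. They do show that the laws $E^{1/2+\alpha}$ and $E^{\alpha/2}$ do not describe the total sticking probability of the Hamiltonian in Eq.~\ref{ham}.

The argument has limits. It gives no numerical lower bound on $b$ or $s_0$, and it does not treat the finite-temperature predictions of Ref.~\cite{cz}. It requires a dynamical coupling of finite range, although the static potential may have a van der Waals or image tail. It also excludes a sharp Debye cutoff and the membrane models of Refs.~\cite{cs,sc,sengupta}, in which $J(0)\neq0$.

In summary, we have obtained the exact threshold laws for sticking to a zero-temperature surface with an ohmic, subohmic or superohmic bath, at every coupling strength. Neutral particles obey the $\sqrt E$ law with a nonzero coefficient, and charged particles stick with nonzero probability in the limit of zero energy. However strong the orthogonality catastrophe, it neither shifts these exponents nor turns a cold binding surface into a perfect mirror for slow charges.

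\appendix*
\section{}

We prove Eq.~\ref{key} by contradiction, a strategy used for resolvent estimates in Ref.~\cite{gj}. By Eq.~\ref{basic}, $H$ is self-adjoint and bounded below, and its graph norm and form norm are equivalent to those of $H_p+H_b$. Also $|\langle\psi,M\psi'\rangle|\le C\tn{\psi}\,\tn{\psi'}$. Fix $\lambda$ so large that $H+\lambda\ge1$, $H_p+\lambda\geq1$, and $R=(H+\lambda)^{-1}$ satisfies $\|V\|\,\|a[g]R\|<1$.

If Eq.~\ref{key} fails, there are $E_n\to E>E_g$ and vectors $\psi_n$ with
\begin{equation}
\tn{\psi_n}\to1,\qquad\|(H-E_n)\psi_n\|_-\to0,\qquad\limsup\,\langle\psi_n,M\psi_n\rangle\le0 .
\label{bad}
\end{equation}
The norms $\|\psi_n\|$ may diverge. The part of $\psi_n$ with $|H-E_n|>1$ tends to zero in the form norm, so we discard it. Then $(H-E_n)\psi_n\to0$ in the graph norm.

\emph{(i) Passing to the limit.} The vectors $v_n=V\psi_n$ are bounded in the graph norm. To see this, note that $(H-E_n)v_n=V(H-E_n)\psi_n-2V'\psi_n'-V''\psi_n$. If $\Lambda(z)$ is a smooth cutoff supported in $[0,L)$ and equal to one on the support of $V$, then
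$\|(\Lambda\psi_n)'\|^2=\re\langle\Lambda^2\psi_n,-\psi_n''\rangle+\|\Lambda'\psi_n\|^2$,
which is bounded by Eqs.~\ref{basic} and \ref{bad}. Next let $y_n(\omega)=a(\omega)\psi_n$ and $y_n[f]=a[f]\psi_n$. For $f\in L^2$ with compact support in $(0,\infty)$,
\begin{equation}
(H-E_n)\,y_n[f]=-y_n[\omega f]-v_n\int fg\,d\omega+o(1),
\end{equation}
so $y_n[f]$ is bounded in the graph norm too.

Because of the infrared catastrophe, these sequences need not converge in Fock space. We therefore fix a free ultrafilter and let $\lim$ denote the limit along it. Bounded sequences, modulo null sequences, form a Hilbert space with inner product $\lim\langle\xi_n,\xi_n'\rangle$. Bounded operators act on it term by term, and identities between them persist.

Let $\LL$ be the closure of the range of $R$ in this space. It contains every sequence that is bounded in the form norm. On $\LL$ the operator $R$ is injective, and $K=R^{-1}-\lambda-E$ is self-adjoint and bounded below. Its domain consists of the classes of sequences bounded in the graph norm, and is preserved by $V$. If $f$ and $f/\sqrt\omega$ are in $L^2$, the bounded operators $a[f]R$ and $a^\dagger[f]R$ define $a[f]$ and $a^\dagger[f]$ as maps from $\dom(K)$ to $\LL$. Commutation relations carry over to $\LL$ after multiplication by powers of $R$.

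Let $v$ and $y[f]$ be the classes of $v_n$ and $y_n[f]$. Write $\|y\|_\omega^2=\int\omega\|y(\omega)\|^2d\omega$. By Fatou's lemma, $f\mapsto y[f]$ is a Hilbert--Schmidt map on $L^2(d\omega/\omega)$, so it has a kernel $y(\omega)$ with
\begin{equation}
\|y\|_\omega^2\le\lim\|y_n\|_\omega^2=\lim\|H_b^{1/2}\psi_n\|^2 .
\label{fatou}
\end{equation}
In the same way, $a(\omega)\xi$ is defined and $\|a(\cdot)\xi\|_\omega<\infty$ for $\xi\in\dom(K)$. For almost every $\omega$,
\begin{eqnarray}
&&(K+\omega)y(\omega)=-g(\omega)v,\qquad a(\omega)v=Vy(\omega),\label{pt0}\\
&&(K+\omega)a(\omega)\xi=a(\omega)K\xi-g(\omega)V\xi,\qquad\xi\in\dom(K^2).\label{pt}
\end{eqnarray}

\emph{(ii) The coupling cannot lower the energy of $v$.} Let $\NN$ be the largest closed subspace of $\LL$ that is invariant under $V$ and $e^{-\tau K}$, $\tau\geq 0$, and on which $K\ge0$. We show that $v\in\NN$ by an analyticity argument in the spirit of Reeh and Schlieder \cite{reeh}. Define $w_1=v$ and $w_{q+1}=Ve^{-\tau_qK}w_q$. It suffices to show that no $w_q(\tau_1,\dots,\tau_{q-1})$ has spectral weight on $K<0$.

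For positive frequencies define, recursively,
\begin{equation}
\Xi_1=v,\qquad\Phi_q=\Big(K+\sum_{j\le q}\omega_j\Big)^{-1}\Xi_q,\qquad
\Xi_{q+1}=V\sum_{j\le q+1}\Phi_q(\omega_1,\dots,\widehat{\omega_j},\dots,\omega_{q+1}),
\end{equation}
where a hat marks an omitted argument. Put $Z_1=y(\omega_1)$ and $Z_{q+1}=a(\omega_{q+1})\Phi_q(\omega_1,\dots,\omega_q)$. We prove by induction on $q$ that $w_q$ has no weight on $K<0$, so that $\Phi_q$ is well defined and lies in $\dom(K^2)$, and that $Z_q=-g(\omega_q)\Phi_q$ for almost every $\omega_q$.

Assume this for all smaller indices. Equations~\ref{pt0} and \ref{pt} then give
\begin{equation}
\Big(K+\sum_j\omega_j\Big)Z_q=-g(\omega_q)\,\Xi_q,\qquad\int\omega_q\|Z_q\|^2d\omega_q<\infty .
\label{hier}
\end{equation}
The induction hypothesis also gives $\|w_q\|\le\|V\|^{q-1}\|v\|$. Writing the resolvents as Laplace integrals,
\begin{equation}
\Xi_q=\sum_\pi\int_{\tau_i\ge0}e^{-\sum_j\omega_j\sigma_j}\,w_q(\tau)\,d^{q-1}\tau,\qquad
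\sigma_{\pi(i)}=\tau_i+\dots+\tau_{q-1},\quad\sigma_{\pi(q)}=0 .
\label{laplace}
\end{equation}

Take any vector in the spectral subspace $K<0$ and project on the cyclic subspace that it generates under $K$. This is a space $L^2(\mu)$ on which $K$ is multiplication by $x<0$. By Fubini's theorem, for $\mu$-almost every $x$ the projected integral in Eq.~\ref{laplace} converges absolutely for all positive frequencies, and it is continuous in them.

By Eq.~\ref{hier}, $g(\omega_q)\Xi_q(\omega;x)/(x+\sum_j\omega_j)$ is locally square integrable in $\omega_q$, for almost every $x$ and all rational $\omega_1,\dots,\omega_{q-1}$. Since $g>0$, the numerator must vanish at the pole. By continuity, $\Xi_q(\omega;x)=0$ on the whole open simplex $\sum_j\omega_j=-x$. For $q=1$ this says $v(x)=0$.

For $q>1$, the exponent in Eq.~\ref{laplace} on the simplex is $-\sum_{j<q}\omega_j(\sigma_j-\sigma_q)+x\sigma_q$. The $q!$ integration regions tile the space $\mathbb R^{q-1}$ of the differences $\sigma_j-\sigma_q$, with unit Jacobian. Thus the two-sided Laplace transform of $e^{x\sigma_q}w_q(\tau;x)$ converges absolutely and vanishes on an open set. By analytic continuation and uniqueness of the Fourier transform, $w_q(\tau;x)=0$ almost everywhere. As $w_q$ is continuous in $\tau$, it has no weight on $K<0$.

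Finally, $Z_q+g\Phi_q$ is annihilated by $K+\sum_j\omega_j$. This function of $\omega_q$ takes values in a separable subspace, which contains only countably many orthogonal eigenvectors, so it vanishes almost everywhere. The induction is complete.

We thus have $v\in\NN$ and $\Phi_q\in\NN$. The Laplace representation gives $\|\Phi_q\|\le\|V\|^{q-1}\|v\|/(\omega_1\cdots\omega_q)$. For $f_j$ of compact support in $(0,\infty)$ it follows that
\begin{equation}
a[f_1]\cdots a[f_q]\,v=(-1)^qV\!\int\Phi_q\prod_jf_j(\omega_j)g(\omega_j)\,d\omega_j\ \in\ \NN,
\label{annih}
\end{equation}
with norm at most $\|v\|\prod_j\big(\|V\|\int|f_j|g\,d\omega/\omega\big)$.

\emph{(iii) No phonon energy is lost in the limit.} We have $y=-g(K+\omega)^{-1}v$ and $2g(\frac12g+\omega g')=(\omega J)'$. Integration by parts gives
\begin{equation}
\lim\langle\psi_n,M\psi_n\rangle=\lim\|y_n\|_\omega^2-\int(\omega J)'\langle v,(K+\omega)^{-1}v\rangle\,d\omega
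=\lim\|y_n\|_\omega^2-\|y\|_\omega^2 .
\end{equation}
The boundary terms vanish because they are bounded by $J\|v\|^2$. By Eqs.~\ref{bad} and \ref{fatou},
\begin{equation}
\lim\|y_n\|_\omega=\|y\|_\omega .
\label{tight}
\end{equation}

It follows that $v\ne0$. Otherwise $V\psi_n\to0$ and $H_b^{1/2}\psi_n\to0$. Then $\hat\psi_n=(H_b+1)^{-1/2}\psi_n$ satisfies $\hat\psi_n''-(V_0-E_n)\hat\psi_n\to0$ in $L^2(0,L)$, with $\hat\psi_n(0)=0$. By variation of constants, $\hat\psi_n$ equals the regular solution of $H_p$ at energy $E_n$ times $\hat\psi_n'(0)$, up to $o(1)$ on $[0,L]$. That solution has isolated zeros, so $V\hat\psi_n\to0$ forces $\hat\psi_n'(0)\to0$. Hence $\|P\psi_n\|^2\le\|P\hat\psi_n\|^2+\|H_b^{1/2}\psi_n\|^2\to0$, contrary to $\tn{\psi_n}\to1$.

\emph{(iv) Creation operators preserve $\NN$.} The projector $Q$ on $\NN$ commutes with $V$ and $K$. For $\xi\in\NN\cap\dom(K)$ put $X(f,\xi)=(1-Q)a^\dagger[f]\xi$. In Duhamel's formula
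\begin{equation}
e^{-tK}a^\dagger[f]\xi=a^\dagger[e^{-t\omega}f]e^{-tK}\xi-\int_0^t\!d\tau\Big(\int e^{-\tau\omega}fg\,d\omega\Big)e^{-(t-\tau)K}Ve^{-\tau K}\xi ,
\end{equation}
the last term lies in $\NN$. Therefore $e^{-tK}X(f,\xi)=X(e^{-t\omega}f,e^{-tK}\xi)$, which is bounded as $t\to\infty$. Also $VX(f,\xi)=X(f,V\xi)$. The vectors $X$ thus span an invariant subspace on which $K\ge0$. This subspace is both contained in $\NN$ and orthogonal to it, so $X=0$. By density, the bounded operator $Ra^\dagger[f]$ preserves $\NN$.

\emph{(v) $\NN$ contains a vector with no phonon energy.} Divide $[\delta,1/\delta]$ into finitely many cells. Let $e_k$ be their normalized indicator functions and $\Pi$ the projector on their span in $L^2(d\omega)$. Denote the occupation number states of these modes by $|\bm m\rangle$. The operators $|\bm m'\rangle\langle\bm m|$ are bounded in the form norm, and the number operator $N$ of these modes is at most $H_b/\delta$. So $\LL$ is the tensor product of the Fock space of these modes with another space, and $a[e_k]$, $a^\dagger[e_k]$ extend to the usual closed operators on the first factor.

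If $\xi\in\NN$ is in the domain of $a^\dagger[e_k]$, then $Ra^\dagger[e_k]\xi\in\NN$ by (iv). Hence $a^\dagger[e_k]\xi\in\NN$, since $R$ is injective and commutes with $Q$. In multi-index notation, Eq.~\ref{annih} gives $a^{\bm j}v\in\NN$ and $\|a^{\bm j}v\|\le C^{|\bm j|}\|v\|$. Since $c^N=\sum_{\bm j}(c-1)^{|\bm j|}(a^\dagger)^{\bm j}a^{\bm j}/\bm j!$, the vector $v$ lies in the domain of $c^N$ for every $c$. The normal-ordered series
\begin{equation}
v_{\bm m}\equiv|\bm 0\rangle\langle\bm m|\,v=\sum_{\bm j}\frac{(-1)^{|\bm j|}}{\bm j!\sqrt{\bm m!}}\,(a^\dagger)^{\bm j}a^{\bm j+\bm m}v
\end{equation}
therefore converges, and $v_{\bm m}\in\NN$.

The representatives $v_{\bm m,n}=|\bm 0\rangle\langle\bm m|v_n$ satisfy
\begin{equation}
\sum_{\bm m}\|H_b^{1/2}v_{\bm m,n}\|^2=\|V(1-\Pi)y_n\|_\omega^2,\qquad
\sum_{\bm m}\|(H_p+\lambda)^{1/2}v_{\bm m,n}\|^2\le C,
\label{reset}
\end{equation}
with $C$ independent of the cells. Expanding the square and using Eq.~\ref{tight} shows that $\lim\|(1-\Pi)y_n\|_\omega=\|(1-\Pi)y\|_\omega$, because the terms containing $\Pi$ involve only the finitely many vectors $y_n[e_k]$ and $y_n[\omega e_k]$. Given $\varepsilon>0$, we take $\delta$ and the cells so small that the limit of the first sum in Eq.~\ref{reset} is below $\varepsilon$.

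Since $\sum_{\bm m}\|v_{\bm m}\|^2=\|v\|^2>0$, there is an $\bm m$ with $v_{\bm m}\ne0$ and
\begin{equation}
\lim\big(\|(H_p+\lambda)^{1/2}v_{\bm m,n}\|^2+\varepsilon^{-1}\|H_b^{1/2}v_{\bm m,n}\|^2\big)\le C\|v_{\bm m}\|^2,
\end{equation}
with $C$ independent of $\varepsilon$. A vector $\xi\in\LL$ belongs to $\NN$ exactly when it satisfies the countably many conditions $(E-H)_+\,w\,\xi=0$, where $w$ runs over finite products of $V$ and $R$. We may therefore normalize, let $\varepsilon\to0$, and choose a diagonal sequence. This yields unit vectors $\xi_n=P\xi_n$ whose class $\xi$ lies in $\NN$, with $\|(H_p+\lambda)^{1/2}\xi_n\|\le C$ and $H_b^{1/2}\xi_n\to0$.

\emph{(vi) The contradiction.} Let $\NN_0$ consist of the vectors in $\NN$ fixed by $(H_b+1)^{-1}$. They have representatives with $H_b\le\delta_n\to0$. This closed subspace contains $\xi$ and is invariant under $V$. It is also invariant under $(H_p+\lambda)^{-1}$. Indeed, if $\xi'\in\NN_0$, then $\xi''=(H_p+\lambda)^{-1}\xi'$ satisfies $\xi''=R\xi'+Ra^\dagger[g]V\xi''$. The Neumann series for $\xi''$ converges by our choice of $\lambda$, and its terms lie in $\NN$ by (iv).

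The particle operators $H_p$ and $V$ act irreducibly. To prove this, let a projector $Q_p$ commute with both. The spectrum of $H_p$ is simple, so $Q_p$ is the spectral projector of a set $\Sigma$. Replacing $Q_p$ by $1-Q_p$ if necessary, we may assume that the complement of $\Sigma$ in $(0,\infty)$ has positive Lebesgue measure. For any $\chi$, the function $Q_pV\chi=VQ_p\chi$ has bounded support, so its eigenfunction transform is entire. The transform vanishes almost everywhere on that complement, and hence identically. So $Q_pV=0$, which means that $V$ annihilates the regular solution at spectrally almost every energy in $\Sigma$. These solutions have isolated zeros, and therefore $Q_p=0$.

An irreducible $C^*$-algebra of operators that contains one nonzero compact operator contains all compact operators \cite{davidson}. Since $V(H_p+\lambda)^{-1}$ is compact, $\NN_0$ is invariant under every rank-one particle operator $|\chi\rangle\langle\chi_0|$. Since $P(H_p+\lambda)^{-1/2}$ is compact, the bounds in (v) provide a $\chi_0$ for which the phonon vectors $\langle\chi_0|\xi_n\rangle$ do not tend to zero. We thus obtain unit phonon vectors $\Omega_n$ with $H_b\le\delta_n\to0$ such that the class of $\chi\otimes\Omega_n$ lies in $\NN$ for every particle state $\chi$.

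Finite sums of vectors $a^\dagger[f_1]\cdots a^\dagger[f_q]\chi\Omega$, with $\chi\in\dom(H_p)$ and $f_j$ of compact support in $(0,\infty)$, form a core for $H$. Because $E>E_g$, one such sum $\Theta$ has $\langle\Theta,(H-E)\Theta\rangle<0$. Let $\Theta_n$ be the same sum with $\Omega$ replaced by $\Omega_n$. By (iv), its class lies in $\NN$. Once $\delta_n$ is below the supports of the $f_j$, the state $\Theta_n$ is a product over soft and hard modes, and Eq.~\ref{basic} gives
\begin{equation}
\langle\Theta_n,(H-E)\Theta_n\rangle=\langle\Theta,(H-E)\Theta\rangle+O(\delta_n^{1/2}).
\end{equation}
The limit is negative, although $K\ge0$ on $\NN$. This contradiction proves Eq.~\ref{key}.

\end{document}
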